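\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsfonts, amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Man}{\mathcal{M}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf Every $2N$-storage Runge--Kutta method of Williamson type is a Lie group integrator of the same order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Runge--Kutta method will usually lose order if its additions are replaced by exponentials. Bazavov conjectured that the $2N$-storage schemes of Williamson are an exception, and proved this for three stages and order three. We prove the conjecture for every number of stages and every order, on Lie groups, on homogeneous spaces and on manifolds with an affine connection. We also characterize Williamson's format by a family of tree conditions, and obtain commutator-free methods of any order with two registers and one exponential per stage.
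\end{abstract}

\section{Introduction and main result}
The subject of this paper is the integration of differential equations on a smooth manifold $\Man$ which are given in the form
\begin{equation}\label{eq:ode}
   y' = E_{f(y)}(y),\qquad E_\xi=\sum_{a=1}^n \xi^a E_a,\qquad f:\Man\rightarrow V=\R^n .
\end{equation}
Here $f$ is smooth, $E_1,\ldots,E_n$ are smooth vector fields, and $\exp(\xi)\cdot y$ will denote the time one flow of $E_\xi$, which is assumed to be computable. The $E_a$ need not commute, span a Lie algebra or span the tangent spaces. The standard example is the matrix equation $Y'=f(Y)Y$, for which $E_\xi(Y)=\xi Y$ and $\exp$ is the matrix exponential. Accounts of the field can be found in \cite{iserles00,celledoni14intro}. A method $y_0\mapsto y_1$ has \emph{order $p$ on manifolds} if
\[
   \phi(y_1)-\phi(y(h))=O(h^{p+1})
\]
for every system \eqref{eq:ode}, every $y_0=y(0)$ and every smooth function $\phi$. It has \emph{classical order $p$} if this holds whenever $\Man=\R^n$ and $\exp(\xi)\cdot y=y+\xi$.

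There are two established ways of carrying Runge--Kutta methods over to \eqref{eq:ode}. The methods of Munthe-Kaas \cite{munthekaas99} accept any Butcher tableau, at the price of computing commutators. The methods of Crouch and Grossman \cite{crouch93} and the commutator-free methods of \cite{celledoni03} compose exponentials instead, and from order three on their coefficients must satisfy additional order conditions \cite{owren06}. A particularly cheap commutator-free format reaches each stage from the previous one by a single exponential,
\begin{equation}\label{eq:chain}
   \delta_i=h\sum_{j=1}^i \mu_{ij} f(Y_{j-1}),\qquad Y_i=\exp(\delta_i)\cdot Y_{i-1},\qquad i=1,\ldots,s,
\end{equation}
with $Y_0=y_0$ and $y_1=Y_s$. We call \eqref{eq:chain} a \emph{chain method}. When $\exp(\xi)\cdot y=y+\xi$ it is an explicit Runge--Kutta method with weights $b_j=\sum_{i\geq j}\mu_{ij}$, which we call the \emph{underlying} method.

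Williamson \cite{williamson80} introduced a class of Runge--Kutta methods which need only two registers of the size of the solution. Written with exponentials they are the chain methods
\begin{equation}\label{eq:will}
   \Delta_i=\alpha_i\Delta_{i-1}+hf(Y_{i-1}),\qquad Y_i=\exp(\beta_i\Delta_i)\cdot Y_{i-1},\qquad i=1,\ldots,s,
\end{equation}
where $\Delta_0=0$ and $\alpha_1=0$. We refer to \eqref{eq:will} as a \emph{Williamson scheme}; its coefficients are often denoted $A_i$ and $B_i$. Many such schemes have been designed for problems in Euclidean space, see for instance \cite{carpenter94}. Bazavov \cite{bazavov22} discovered that for $s=p=3$ the one additional order condition of \eqref{eq:chain} is the same as Williamson's storage constraint, and that L\"uscher's integrator for the gradient flow of lattice gauge theory \cite{luscher10} is of this type. He conjectured that a Williamson scheme of classical order $p$ is always a Lie group method of order $p$, for $p=3,4,5$ and possibly beyond. The evidence in \cite{bazavov22} consists of experiments with fourteen schemes of order at most five, together with a computer verification by Knoth of the order conditions for those particular coefficients. The conjecture motivated the structural study \cite{bazavov25}, where it is recorded as open for more stages and higher order. Our main result settles it.

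\begin{theorem}\label{theo:main}
Let $s\geq 1$ and $p\geq 1$. Every $s$-stage Williamson scheme \eqref{eq:will} of classical order $p$ has order $p$ on manifolds.
\end{theorem}

We deduce that the same coefficients give methods of order $p$ on any manifold with an affine connection, using only the geodesic flow (Corollary~\ref{cor:geodesic}), and that every order is attained (Corollary~\ref{cor:allorders}).

The reason behind Theorem~\ref{theo:main} is that, in suitable coordinates, \eqref{eq:will} is its own underlying Runge--Kutta method. The simplest instance of this property already singles out Williamson's format. Let $\omega$ be a skew-symmetric bilinear form on $\R^n$, and consider the \emph{Heisenberg system}
\begin{equation}\label{eq:heis}
   x'=f(x),\qquad z'=\omega(x,f(x)),\qquad (x,z)\in\R^n\times\R .
\end{equation}
It is of the form \eqref{eq:ode} with $E_\xi(x,z)=(\xi,\omega(x,\xi))$ and $\exp(\xi)\cdot(x,z)=(x+\xi,z+\omega(x,\xi))$. It is also a differential equation in $\R^{n+1}$, to which the underlying method can be applied directly.

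\begin{theorem}\label{theo:converse}
Consider a chain method \eqref{eq:chain} with $\mu_{ii}\neq 0$ for all $i$.
\begin{enumerate}
\item[(i)] It is a Williamson scheme if and only if, for every Heisenberg system, its values $Y_1,\ldots,Y_s$ coincide with those of the underlying method.
\item[(ii)] If $b_j\neq 0$ for $j\geq 3$, and the final values of the two methods differ by $O(h^{2s-2})$ for every Heisenberg system, then it is a Williamson scheme.
\end{enumerate}
\end{theorem}

Theorem~\ref{theo:converse} does not rule out that, for $s\geq 4$, other tableaux satisfy the finitely many additional conditions of a given order.

The plan of the proof has a parallel in the work of Celledoni, Owren and Sun \cite{celledoni14avf} on a different question, the uniqueness of energy preserving Runge--Kutta methods. From an infinite family of tree conditions they extract a subfamily which compares different rootings of one free tree and is linear in a coefficient matrix. They find the kernel of this linear operator, and only then turn to the nonlinear conditions. In our setting the three steps are these.
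\begin{enumerate}
\item The two ways of rooting a free tree at the ends of an edge give a necessary condition for order on manifolds. These \emph{area conditions} can be written as $M(W)=0$, where $M$ is linear and $W$ is a triangular matrix formed from the tableau.
\item The kernel of $M$ consists of the bidiagonal matrices, and these correspond to the Williamson schemes.
\item In \cite{celledoni14avf} the nonlinear conditions eliminate the kernel. Here they all hold on it. To show this we iterate the passage from $x$ to $(x,z)$ in \eqref{eq:heis}, which leads to coordinates on a nilpotent group in which the frozen flows are straight lines.
\end{enumerate}

Section~\ref{sec:area} contains the first two steps and the proof of Theorem~\ref{theo:converse}. The third step is carried out in Section~\ref{sec:nilpotent}. In Section~\ref{sec:general} we pass to arbitrary manifolds, prove Theorem~\ref{theo:main} and draw the consequences.

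\section{Order conditions for chain methods}\label{sec:area}
We first recall some notation for rooted trees, following \cite{hairer06}. The tree with one vertex is $\bullet$, the tree whose root carries the subtrees $t_1,\ldots,t_m$ is $t=[t_1\ldots t_m]$, and $|t|$ is the number of vertices. The Butcher product of $u=[u_1\ldots u_m]$ and $v$ is $u\circ v=[u_1\ldots u_m v]$. Thus $u\circ v$ and $v\circ u$ are the same free tree, rooted at the two ends of one edge. The elementary weights of the values $Y_i$ of the underlying method are given by $a_0(t)=0$ and
\begin{equation}\label{eq:weights}
   a_i(t)=a_{i-1}(t)+\delta_i(t),\qquad
   \delta_i(t)=\sum_{j=1}^i\mu_{ij}\prod_{k=1}^m a_{j-1}(t_k),\qquad t=[t_1\ldots t_m],
\end{equation}
where the product is $1$ for $t=\bullet$. We write $a=a_s$, so that $a(t)=\sum_j b_j\prod_k a_{j-1}(t_k)$.

Throughout this section we assume that $\mu_{ii}\neq 0$ for all $i$. The lower triangular matrix $(\mu_{ij})$ then has a lower triangular inverse $\Gamma=(\gamma_{jk})$, and
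\begin{equation}\label{eq:gamma}
   hf(Y_{j-1})=\sum_{k=1}^j\gamma_{jk}\delta_k .
\end{equation}

\begin{lemma}\label{lemma:bidiag}
The method \eqref{eq:chain} is a Williamson scheme if and only if $\gamma_{jk}=0$ for all $k\leq j-2$.
\end{lemma}
\begin{proof}
In \eqref{eq:will} we have $\delta_j=\beta_j\Delta_j$ and $\beta_j=\mu_{jj}\neq 0$. The recursion for $\Delta_j$ is therefore \eqref{eq:gamma} with $\gamma_{jj}=1/\beta_j$, $\gamma_{j,j-1}=-\alpha_j/\beta_{j-1}$ and no other terms. Conversely, if $\Gamma$ is bidiagonal, these two formulas define $\beta_j$ and $\alpha_j$.
\end{proof}

\subsection{The area conditions}
Apply a chain method and its underlying method to \eqref{eq:heis}, with initial value $(x_0,z_0)$. The two methods produce the same $x$-components $X_0,\ldots,X_s$, with $X_i-X_{i-1}=\delta_i$. The final $z$-components are respectively
\begin{equation}\label{eq:twoz}
   z_{\mathrm{Lie}}=z_0+\sum_{k=1}^s\omega(X_{k-1},\delta_k),\qquad
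   z_{\mathrm{RK}}=z_0+h\sum_{j=1}^s b_j\,\omega(X_{j-1},f(X_{j-1})).
\end{equation}
The first sum is the exact integral of $\omega(x,\dd x)$ along the polygon through the $X_i$, which is a signed area.

\begin{lemma}\label{lemma:areacond}
If $z_{\mathrm{RK}}-z_{\mathrm{Lie}}=O(h^{p+1})$ for all Heisenberg systems, then the \emph{area conditions}
\begin{equation}\label{eq:areacond}
   a(v\circ u)-a(u\circ v)=\sum_{i=1}^s\bigl(a_{i-1}(u)\,a_i(v)-a_{i-1}(v)\,a_i(u)\bigr)
\end{equation}
hold for all trees with $|u|+|v|\leq p$. In particular they hold if the method has order $p$ on manifolds.
\end{lemma}
\begin{proof}
Take one variable $x_t$ for each tree with at most $p$ vertices, and let
\begin{equation}\label{eq:treesystem}
   x_t'=x_{t_1}\cdots x_{t_m}\quad\text{for } t=[t_1\ldots t_m],\qquad x(0)=0,\qquad
   \omega(x,\bar{x})=x_u\bar{x}_v-x_v\bar{x}_u .
\end{equation}
By \eqref{eq:weights}, the $t$-component of $X_i$ is exactly $h^{|t|}a_i(t)$. Since $\omega(X_{k-1},\delta_k)=\omega(X_{k-1},X_k)$, we see from \eqref{eq:twoz} that $z_{\mathrm{RK}}-z_0$ and $z_{\mathrm{Lie}}-z_0$ equal $h^{|u|+|v|}$ times the left and the right hand side of \eqref{eq:areacond} respectively. This gives the first claim. A method of order $p$ on manifolds also has classical order $p$, so both values in \eqref{eq:twoz} are then within $O(h^{p+1})$ of $z(h)$.
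\end{proof}

When $u$ and $v$ are bushy trees, the free tree in \eqref{eq:areacond} is a double bush in the sense of \cite{celledoni14avf}. The condition is not the one used there, which is an alternating sum over all rootings and comes from the energy preservation criterion of \cite{chartier06}. To bring out the linear structure of \eqref{eq:areacond} we put
\[
   W_{jk}=b_j\gamma_{jk}.
\]
For any lower triangular $s\times s$ matrix $W$, let $M(W)$ be the skew-symmetric $(s-1)\times(s-1)$ matrix with entries
\begin{equation}\label{eq:M}
   M(W)_{\ell k}=\sum_{j=\ell+1}^s W_{jk},\qquad 1\leq k<\ell\leq s-1 .
\end{equation}

\begin{lemma}\label{lemma:defect}
For every Heisenberg system,
\begin{equation}\label{eq:defect}
   z_{\mathrm{RK}}-z_{\mathrm{Lie}}=\sum_{1\leq k<\ell\leq s-1}M(W)_{\ell k}\,\omega(\delta_\ell,\delta_k).
\end{equation}
The left hand side of \eqref{eq:areacond} minus the right hand side equals $\delta(u)^TM(W)\,\delta(v)$, where $\delta(t)=(\delta_1(t),\ldots,\delta_{s-1}(t))^T$.
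\end{lemma}
\begin{proof}
Each column of $W$ has sum one, because $\sum_j b_j\gamma_{jk}=\sum_i\sum_j\mu_{ij}\gamma_{jk}=1$. Using this in $z_{\mathrm{Lie}}$, and \eqref{eq:gamma} in $z_{\mathrm{RK}}$, we get
\[
   z_{\mathrm{RK}}-z_{\mathrm{Lie}}=\sum_{k\leq j}W_{jk}\,\omega(X_{j-1}-X_{k-1},\delta_k)
   =\sum_{k\leq j}W_{jk}\sum_{\ell=k}^{j-1}\omega(\delta_\ell,\delta_k).
\]
The terms with $\ell=k$ vanish by skew-symmetry, and a change in the order of summation gives \eqref{eq:defect}. The second claim is \eqref{eq:defect} for the system \eqref{eq:treesystem}.
\end{proof}

\subsection{The kernel of \texorpdfstring{$M$}{M}}
A small selection of trees is enough to recover $M(W)$. We use the tall trees $\tau_1=\bullet$, $\tau_{k+1}=[\tau_k]$.

\begin{lemma}\label{lemma:kernel}
The following are equivalent.
\begin{enumerate}
\item[(a)] The area conditions hold for all pairs of trees.
\item[(b)] They hold for the pairs $(\tau_k,\tau_\ell)$ with $1\leq k<\ell\leq s-1$.
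\item[(c)] $M(W)=0$.
\item[(d)] $W_{jk}=0$ for all $k\leq j-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{lemma:defect} shows that (c) implies (a), and (a) contains (b). By \eqref{eq:weights}, $\delta_i(\tau_{k+1})=\sum_{j\leq i}\mu_{ij}a_{j-1}(\tau_k)$. Induction on $k$ gives
\[
   \delta_i(\tau_k)=0\quad\text{for } i<k,\qquad \delta_k(\tau_k)=\mu_{11}\cdots\mu_{kk}\neq 0 .
\]
Hence $\delta(\tau_1),\ldots,\delta(\tau_{s-1})$ form a basis of $\R^{s-1}$. Under (b) the skew-symmetric form $M(W)$ vanishes on all pairs of basis vectors, so (c) holds.

Finally, fix $k$ and read \eqref{eq:M} for $\ell=s-1,s-2,\ldots,k+1$ in turn. If $M(W)=0$ we find successively that $W_{sk},W_{s-1,k},\ldots,W_{k+2,k}$ vanish, which is (d). No other entries of $W$ occur in \eqref{eq:M}, so (d) implies (c).
\end{proof}

The rank of $M$ is thus $\frac12(s-1)(s-2)$, in agreement with the number of storage constraints found in \cite{bazavov25}.

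\begin{proof}[Proof of Theorem~\ref{theo:converse}]
We begin with (ii). The pairs in Lemma~\ref{lemma:kernel}(b) have at most $2s-3$ vertices in total, so their area conditions hold by Lemma~\ref{lemma:areacond}. Hence $b_j\gamma_{jk}=0$ for $k\leq j-2$, and Lemma~\ref{lemma:bidiag} applies.

For (i), note that the first $i$ steps of \eqref{eq:chain} form a chain method with result $Y_i$. Its matrix $\Gamma$ is the leading $i\times i$ block of the original one, and its last weight is $\mu_{ii}\neq 0$. If $\Gamma$ is bidiagonal, then \eqref{eq:defect} vanishes for each of these methods. Conversely, if \eqref{eq:defect} always vanishes for the $i$th of them, then Lemmas~\ref{lemma:areacond} and~\ref{lemma:kernel} give $\mu_{ii}\gamma_{ik}=0$ for $k\leq i-2$. Letting $i$ vary we conclude that $\Gamma$ is bidiagonal.
\end{proof}

\subsection{\texorpdfstring{The case $s=3$, $p=3$}{The case s=3, p=3}}
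As an illustration, take a three-stage chain method of classical order three, with abscissae $c_2=a_1(\bullet)$ and $c_3=a_2(\bullet)$. For $i=0,1,2,3$ the weights $a_i(\tau_1)$ are $0,c_2,c_3,1$ and the weights $a_i(\tau_2)$ are $0,0,\mu_{22}c_2,\frac12$. The area condition with $u=\tau_1$ and $v=\tau_2$ reads
\[
   \tfrac13-\tfrac16=\tfrac12c_3-\mu_{22}c_2(1-c_2),
\]
which is the additional order condition derived in \cite{bazavov22}. By Lemma~\ref{lemma:defect} and the classical condition $b_3\mu_{22}c_2=\frac16$, the two sides differ by $-\frac16c_2\gamma_{31}$. So the condition holds precisely when $\gamma_{31}=0$, that is, for Williamson schemes. At higher order there are further conditions, involving nested commutators of the $E_a$, and we now deal with all of them at once.

\section{The case of a nilpotent group}\label{sec:nilpotent}
From here on the coefficients $\alpha_i$, $\beta_i$ are arbitrary real numbers. Fix an integer $q\geq 1$ and let
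\[
   \Alg=\R\oplus V\oplus V^{\otimes 2}\oplus\cdots\oplus V^{\otimes q}
\]
be the tensor algebra in which all products of degree greater than $q$ are set to zero. We write $g^{(k)}$ for the part of degree $k$ of $g\in\Alg$, and $\Nil$ for the subspace where $g^{(0)}=0$. The set $G=1+\Nil$ is a nilpotent group, and both $g^{-1}=\sum_k(1-g)^k$ and $e^\xi=\sum_k\xi^k/k!$, $\xi\in V$, are finite sums. On $G$ we use the vector fields $E_\xi(g)=g\xi$, whose flows are $g\mapsto ge^{t\xi}$.

The map $Dg=\sum_k k\,g^{(k)}$ is a derivation of $\Alg$. We define
\begin{equation}\label{eq:rho}
   \rho:G\rightarrow\Nil,\qquad \rho(g)=(Dg)\,g^{-1}.
\end{equation}
This map is well known. On exponentials of Lie elements it is a form of the Dynkin operator \cite{reutenauer93}, and the fact that a positive grading makes a nilpotent group affinely flat goes back to Scheuneman \cite{scheuneman74}. Diehl, Lyons, Prei\ss{} and Reizenstein \cite{diehl20} relate the Dynkin operator to iterated signed areas, and observe that such areas preserve piecewise linear paths. We prove the few facts that we need.

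\begin{lemma}\label{lemma:rho}
The map $\rho$ is a polynomial bijection with a polynomial inverse, and $\rho(1)=0$. For $g\in G$ and $\xi\in V$,
\begin{equation}\label{eq:straight}
   \rho(ge^{\xi})=\rho(g)+g\xi g^{-1}.
\end{equation}
If $g(t)$ is a curve in $G$ with $g'=g\,\xi(t)$, $\xi(t)\in V$, then
\begin{equation}\label{eq:rhoprime}
   \frac{\dd}{\dd t}\rho(g)=g\,\xi(t)\,g^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
For given $r\in\Nil$ the equation $\rho(g)=r$ says that
\[
   k\,g^{(k)}=\sum_{j=1}^k r^{(j)}g^{(k-j)},\qquad k=1,\ldots,q .
\]
With $g^{(0)}=1$ this determines $g$ recursively, as a polynomial in $r$. Since $De^\xi=\xi e^\xi$, we have $D(ge^\xi)=(Dg)e^\xi+g\xi e^\xi$. Multiplication from the right by $e^{-\xi}g^{-1}$ gives \eqref{eq:straight}. Replacing $\xi$ by $t\xi$ and differentiating at $t=0$, we see that the differential of $\rho$ at $g$ maps $g\xi$ to $g\xi g^{-1}$, which is \eqref{eq:rhoprime}.
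\end{proof}

Formula \eqref{eq:straight} shows that in the coordinates $r=\rho(g)$ the flows of the $E_\xi$ are straight lines traversed at constant speed. The connection with Section~\ref{sec:area} is seen by applying $D$ to \eqref{eq:rhoprime}. This gives $Dr'=r'+rr'-r'r$, or
\[
   (k-1)\,\frac{\dd r^{(k)}}{\dd t}=\sum_{j=1}^{k-1}\Bigl[r^{(j)},\frac{\dd r^{(k-j)}}{\dd t}\Bigr],\qquad k=2,\ldots,q .
\]
The right hand side is a skew-symmetric bilinear form in $(r^{(1)},\ldots,r^{(k-1)})$ and its derivative. Each level of $r$ is therefore attached to the lower levels as $z$ is attached to $x$ in \eqref{eq:heis}. By Lemma~\ref{lemma:bidiag}, a Williamson scheme relates $f(Y_{j-1})$ only to the two increments which meet at $Y_{j-1}$. The next lemma shows that such a relation is preserved at every level.

\begin{lemma}\label{lemma:lift}
Let $\eta_1,\ldots,\eta_s\in V$ be arbitrary, let $\Delta_0=0$ and $g_0=1$, and define
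\[
   \Delta_i=\alpha_i\Delta_{i-1}+\eta_i,\qquad g_i=g_{i-1}e^{\beta_i\Delta_i},\qquad i=1,\ldots,s.
\]
Then $r_i=\rho(g_i)$ and $K_i=g_i\Delta_ig_i^{-1}$ satisfy $r_0=K_0=0$ and
\begin{equation}\label{eq:lift}
   K_i=\alpha_iK_{i-1}+g_{i-1}\eta_i\,g_{i-1}^{-1},\qquad r_i=r_{i-1}+\beta_iK_i .
\end{equation}
\end{lemma}
\begin{proof}
Since $\Delta_i$ commutes with $e^{\beta_i\Delta_i}$, we also have $K_i=g_{i-1}\Delta_ig_{i-1}^{-1}$. Conjugating the recursion for $\Delta_i$ by $g_{i-1}$ therefore gives the first equation. The second is \eqref{eq:straight} with $g=g_{i-1}$ and $\xi=\beta_i\Delta_i$.
\end{proof}

Taking $\eta_i=hf(g_{i-1})$ and comparing with \eqref{eq:rhoprime}, we see that for the equation $g'=gf(g)$ on $G$ the scheme \eqref{eq:will} is exactly the classical Williamson scheme applied in the coordinates $\rho$. In contrast to the methods of \cite{munthekaas99}, the change of coordinates never has to be computed.

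\section{The case of a general manifold}\label{sec:general}
We now fix a system \eqref{eq:ode} and a point $y_0\in\Man$, and regard the $E_a$ as differential operators. Let $e_1,\ldots,e_n$ be the standard basis of $V$. For a smooth function $\phi$ on $\Man$, scalar or vector valued, define a linear map $\Lambda_\phi$ on $\Alg$ by
\[
   \Lambda_\phi(1)=\phi(y_0),\qquad
   \Lambda_\phi(e_{a_1}\cdots e_{a_k})=(E_{a_1}\cdots E_{a_k}\phi)(y_0),\quad 1\leq k\leq q .
\]
The following is the truncated Chen--Fliess expansion \cite{chen57,fliess81}.

\begin{lemma}\label{lemma:chen}
Let $\xi:[0,T]\rightarrow V$ be piecewise continuous, put $L=\int_0^T|\xi(t)|\,\dd t$, and let
\[
   y'=E_{\xi(t)}(y),\quad y(0)=y_0,\qquad\qquad g'=g\,\xi(t),\quad g(0)=1 .
\]
There are constants $L_0>0$ and $C$, independent of $\xi$ and $T$, such that for $L\leq L_0$
\[
   |\phi(y(T))-\Lambda_\phi(g(T))|\leq CL^{q+1}.
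\]
\end{lemma}
\begin{proof}
If $L_0$ is small, then $y(t)$ exists on $[0,T]$ and stays in a fixed compact neighbourhood of $y_0$. For every smooth $\psi$,
\[
   \psi(y(t))=\psi(y_0)+\sum_a\int_0^t\xi^a(t')\,(E_a\psi)(y(t'))\,\dd t' .
\]
We apply this identity to $\phi$, then to each $E_a\phi$ under the integral sign, and so on, $q+1$ times in all. The result is
\[
   \phi(y(T))=\sum_{k=0}^q\ \sum_{a_1,\ldots,a_k}(E_{a_1}\cdots E_{a_k}\phi)(y_0)
   \int_{0<t_1<\cdots<t_k<T}\xi^{a_1}(t_1)\cdots\xi^{a_k}(t_k)\,\dd t_1\cdots\dd t_k+R .
\]
Here $R$ is a finite sum of $(q+1)$-fold integrals of the same kind, each with an additional bounded factor $(E_{a_1}\cdots E_{a_{q+1}}\phi)(y(t_1))$. Hence $|R|\leq CL^{q+1}$. Picard iteration of $g'=g\xi$ shows that the $k$-fold integral above is the coefficient of $e_{a_1}\cdots e_{a_k}$ in $g(T)$.
\end{proof}

Put $P_\phi=\Lambda_\phi\circ\rho^{-1}$. This is a polynomial map on the finite dimensional vector space $\Nil$, and $P_f$ takes its values in $V$. We associate with \eqref{eq:ode} the polynomial differential equation in $\Nil$
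\begin{equation}\label{eq:lifted}
   r'=\tilde{f}(r),\quad r(0)=0,\qquad\text{where}\quad
   \tilde{f}(r)=g\,P_f(r)\,g^{-1},\quad g=\rho^{-1}(r).
\end{equation}
Neither $\tilde{f}$ nor $P_\phi$ depends on $h$ or on the coefficients of the scheme.

\begin{lemma}\label{lemma:transfer}
Let $y(t)$ and $\hat{r}(t)$ be the solutions of \eqref{eq:ode} and \eqref{eq:lifted}. Let $Y_i$ be given by \eqref{eq:will}, and let $\hat{r}_i$ be given by the classical scheme
\begin{equation}\label{eq:classical}
   \hat{K}_i=\alpha_i\hat{K}_{i-1}+h\tilde{f}(\hat{r}_{i-1}),\qquad
   \hat{r}_i=\hat{r}_{i-1}+\beta_i\hat{K}_i,\qquad \hat{r}_0=\hat{K}_0=0 .
\end{equation}
Then, for every smooth $\phi$ and $0\leq i\leq s$,
\begin{equation}\label{eq:transfer}
   \phi(Y_i)=P_\phi(\hat{r}_i)+O(h^{q+1}),\qquad
   \phi(y(h))=P_\phi(\hat{r}(h))+O(h^{q+1}).
\end{equation}
\end{lemma}
\begin{proof}
By induction on $i$, the scheme \eqref{eq:will} is well defined for small $h>0$ and $\Delta_i=O(h)$. Define $g_i$, $r_i$ and $K_i$ as in Lemma~\ref{lemma:lift} with $\eta_i=hf(Y_{i-1})$. We use Lemma~\ref{lemma:chen} on $[0,i]$, with $\xi(t)=\beta_j\Delta_j$ for $j-1<t<j$. The two solutions there end at $Y_i$ and $g_i$, and $L=O(h)$. Therefore
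\begin{equation}\label{eq:stageexp}
   \phi(Y_i)=P_\phi(r_i)+O(h^{q+1}).
\end{equation}
This holds in particular for $\phi=f$, so \eqref{eq:lift} becomes
\[
   K_i=\alpha_iK_{i-1}+h\tilde{f}(r_{i-1})+O(h^{q+2}),\qquad r_i=r_{i-1}+\beta_iK_i .
\]
All $r_i$ and $\hat{r}_i$ are $O(h)$, and $\tilde{f}$ is Lipschitz near $0$. Subtracting \eqref{eq:classical}, we find by induction on $i$ that $K_i-\hat{K}_i$ and $r_i-\hat{r}_i$ are $O(h^{q+2})$. Together with \eqref{eq:stageexp} this proves the first formula.

For the second, we use Lemma~\ref{lemma:chen} with $\xi(t)=f(y(t))$ and put $r(t)=\rho(g(t))$. Then
\[
   \phi(y(t))=P_\phi(r(t))+O(h^{q+1})
\]
uniformly for $0\leq t\leq h$. The case $\phi=f$ and \eqref{eq:rhoprime} give $r'=\tilde{f}(r)+O(h^{q+1})$ on $[0,h]$. By Gronwall's inequality $r(h)-\hat{r}(h)=O(h^{q+2})$, and the second formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
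Take $q=p$. The scheme has classical order $p$, and \eqref{eq:lifted} is a smooth autonomous equation in a finite dimensional vector space. Hence $\hat{r}_s-\hat{r}(h)=O(h^{p+1})$, and Lemma~\ref{lemma:transfer} gives
\[
   \phi(Y_s)-\phi(y(h))=P_\phi(\hat{r}_s)-P_\phi(\hat{r}(h))+O(h^{p+1})=O(h^{p+1}). \qedhere
\]
\end{proof}

The local error is a smooth function of $(h,y_0)$, so the bound is uniform on compact sets, and convergence of order $p$ on finite time intervals follows in the usual way. Non-autonomous problems are covered by adding $t$ as a variable and $\partial/\partial t$ to the $E_a$.

\subsection{Some consequences}
Lemma~\ref{lemma:transfer} carries over more than the order, since the expansion of $\hat{r}_s$ depends on the scheme only through its elementary weights.

\begin{corollary}\label{cor:bseries}
If two Williamson schemes have the same elementary weights $a(t)$ for all $|t|\leq q$, then their results for any system \eqref{eq:ode} differ by $O(h^{q+1})$.
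\end{corollary}
\begin{proof}
The two values of $\hat{r}_s$ differ by $O(h^{q+1})$, and $P_\phi$ in \eqref{eq:transfer} is the same for both.
\end{proof}

For example, a step $\psi_h$ followed by a step $\psi_{-h}$ is the $2s$-stage Williamson scheme with $\alpha_{s+i}=\alpha_i$ and $\beta_{s+i}=-\beta_i$. Compare it with the scheme in which all $\beta_i$ vanish. It follows that if $\psi_{-h}\circ\psi_h=\mathrm{id}+O(h^{q+1})$ in Euclidean space, then the same is true on every manifold. Approximate reversibility of this kind is the aim of the effectively symmetric Lie group schemes of \cite{shmelev25}.

Next, let $\mathcal{Q}$ be a manifold with an affine connection, for instance a Riemannian manifold, and let $Z$ be a vector field on $\mathcal{Q}$. Starting from $Y_0\in\mathcal{Q}$ and $w_0=0$, let $\chi_i$ be the geodesic with
\begin{equation}\label{eq:geodesic}
   \chi_i(0)=Y_{i-1},\quad \chi_i'(0)=\alpha_iw_{i-1}+hZ(Y_{i-1}),\qquad\text{and put}\quad
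   Y_i=\chi_i(\beta_i),\quad w_i=\chi_i'(\beta_i).
\end{equation}
This method uses neither curvature terms nor the inverse of the exponential map.

\begin{corollary}\label{cor:geodesic}
If the coefficients $\alpha_i,\beta_i$ give classical order $p$, then \eqref{eq:geodesic} has order $p$ for $y'=Z(y)$, whatever the curvature and torsion of the connection.
\end{corollary}
\begin{proof}
Let $\Man$ be the frame bundle of $\mathcal{Q}$. Its points are the linear isomorphisms $U:\R^n\rightarrow T_{\pi(U)}\mathcal{Q}$, where $\pi$ is the bundle projection. Let $E_\xi(U)$ be the horizontal lift of $U\xi$. An integral curve $U(t)$ of $E_\xi$ projects to a geodesic with velocity $U(t)\xi$, see \cite[Chapter~III]{kobayashi63}. With $f(U)=U^{-1}Z(\pi(U))$, the solutions of \eqref{eq:ode} project to solutions of $y'=Z(y)$. Apply \eqref{eq:will} on $\Man$, starting from any frame $U_0$ over $Y_0$, and call the resulting values $U_i$. By induction,
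\[
   \chi_i'(0)=U_{i-1}\Delta_i,\qquad Y_i=\pi(U_i),\qquad w_i=U_i\Delta_i .
\]
The claim is now Theorem~\ref{theo:main} for the functions $\phi\circ\pi$.
\end{proof}

We finally show that Theorem~\ref{theo:main} has content at every order. The device is to apply a splitting method to two coupled copies of the equation. Splitting methods have been proposed as a source of $2N$-storage Runge--Kutta methods by Blanes and Escorihuela-Tom\`as \cite{blanes26}, and we claim no novelty for the Euclidean construction. What we need is that the result has the form \eqref{eq:will}.

\begin{corollary}\label{cor:allorders}
Let $\kappa_1,\ldots,\kappa_{s+1}$ be the nonzero coefficients of a splitting method of order $p$, which applies the flows of two arbitrary vector fields alternately for the times $\kappa_1h,\ldots,\kappa_{s+1}h$. Then the method
\begin{equation}\label{eq:split}
   \delta_i=-\delta_{i-1}+\kappa_ihf(Y_{i-1}),\qquad Y_i=\exp(\delta_i)\cdot Y_{i-1},\qquad i=1,\ldots,s,
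\end{equation}
with $\delta_0=0$, is a Williamson scheme of order $p$ on manifolds. In particular, order $2k$ is attained with at most $2\cdot3^{k-1}$ stages, and orders six and eight with at most $14$ and $30$ stages.
\end{corollary}
\begin{proof}
With $\Delta_i=\delta_i/\kappa_i$, the method is \eqref{eq:will} for $\beta_i=\kappa_i$ and $\alpha_i=-\kappa_{i-1}/\kappa_i$, $i\geq 2$. By Theorem~\ref{theo:main} it is enough to check its classical order. In $\R^n$ the recursion \eqref{eq:split}, continued to $i=s+1$, reads
\[
   Y_i=Y_{i-2}+\kappa_ihf(Y_{i-1}),\qquad Y_{-1}=Y_0=y_0 .
\]
This is the splitting method applied to the system
\[
   x'=f(\bar{x}),\qquad \bar{x}'=f(x),\qquad x(0)=\bar{x}(0)=y_0,
\]
where each partial flow advances one component and freezes the other. The exact solution is $x=\bar{x}=y$, and the two components of the numerical result are $Y_s$ and $Y_{s+1}$. Thus $Y_s=y(h)+O(h^{p+1})$.

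A composition of $m$ Strang steps consists of at most $2m+1$ alternating flows with nonzero times, which gives $s\leq 2m$. By \cite{yoshida90}, order $2k$ is attained with $m=3^{k-1}$, and orders six and eight with $m=7$ and $m=15$.
\end{proof}

\end{document}
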